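\documentclass[letterpaper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\setlist[enumerate]{label=(\arabic*),leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\str}{star}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\tO{\widetilde{O}}
\def\mA{\mathbf{A}}
\def\mL{\mathbf{L}}
\def\mP{\mathbf{P}}
\def\one{\mathbf{1}}
\def\vf{\boldsymbol{f}}
\def\vg{\boldsymbol{g}}
\def\vh{\boldsymbol{h}}
\def\vr{\boldsymbol{r}}
\def\vu{\boldsymbol{u}}
\def\vw{\boldsymbol{w}}
\def\vz{\boldsymbol{z}}
\def\vZ{\boldsymbol{Z}}
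\def\vdelta{\boldsymbol{\delta}}
\def\vphi{\boldsymbol{\phi}}
\def\vzero{\boldsymbol{0}}
\def\tvw{\widetilde{\vw}}
\def\sB{\mathcal{B}}
\def\sC{\mathcal{C}}
\def\sQ{\mathcal{Q}}
\def\sS{\mathcal{S}}
\def\sT{\mathcal{T}}
\def\event{\mathcal{E}}
\def\Yes{\mathsf{Yes}}
\def\No{\mathsf{No}}

\title{A Direct Proof of the Tight Sketching Lower Bound\\ for Weighted Spectral Sparsification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof that a linear sketch for spectral sparsification of $n$-vertex graphs with polynomially bounded weights needs dimension $\Omega(n^{6/5})$.
This theorem is due to Chen, Chen, and Yang (2026), who prove it first for incidence sketches and then reduce general sketches to incidence sketches by an eigenvalue argument.

Our proof treats general sketches from the start and needs no reduction.
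We view the edge to be hidden as a random edge of a disjoint union of small cliques.
This graph has many more edges than the sketch has rows, so the column of the edge is usually a short combination of the other columns.
It also has small degree, so the combination can be fed directly into the telescoping step of Chen, Chen, and Yang.
A change to the hard instance then lets a greedy walk do the routing.
\end{abstract}

\section{Introduction} \label{sec:intro}

A sparsifier is a small stand-in for a graph.
Cut sparsifiers~\cite{BK96} approximate all cut values, and spectral sparsifiers~\cite{ST11} approximate the whole Laplacian quadratic form.
For edge weights $\vw \in \R_{\ge 0}^{\binom{n}{2}}$, this form is
\[
	\vphi^{\top} \mL_{\vw} \vphi = \sum_{uv} w_{uv} \bigl(\phi(u) - \phi(v)\bigr)^2, \qquad \vphi \in \R^n.
\]
In this paper, a \emph{$(1 \pm \eps)$-spectral sparsifier} is any symmetric matrix $\widehat{\mL}$, sparse or not, such that $\vphi^{\top} \widehat{\mL} \vphi$ lies between $1-\eps$ and $1+\eps$ times $\vphi^{\top} \mL_{\vw} \vphi$ for every $\vphi$.

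A \emph{linear sketch} of dimension $N$ consists of a random matrix $\mA \in \R^{N \times \binom{n}{2}}$, whose distribution does not depend on the input, and a possibly randomized recovery algorithm that sees only $\mA$ and $\mA\vw$.
Since $\mA\vw$ can be maintained under arbitrary additive updates to $\vw$, such sketches are the standard tool for turnstile streams.

Fix a constant $\eps$.
On unweighted graphs, dimension $\tO(n)$ is enough for cut sparsifiers, by Ahn, Guha, and McGregor~\cite{AGM12}, and for spectral sparsifiers, by Kapralov, Lee, Musco, Musco, and Sidford~\cite{KLMMS17}.
Weighted graphs were first treated in this model by Chen, Khanna, and Li~\cite{CKL22}.
When the ratio $w_{\max}/w_{\min}$ between the extreme positive weights is polynomial in $n$, they achieved $\tO(n)$ for cuts and $\tO(n^{6/5})$ for spectral sparsifiers.
(The dependence on $\eps$ for cuts was later improved by Lin, Mirrokni, and Woodruff~\cite{LMW26}.)
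They also proved a spectral lower bound of $n^{21/20-o(1)}$ for \emph{incidence sketches}, where the support of each row of $\mA$ is a star.

Chen, Chen, and Yang~\cite{CCY26} recently showed that every linear sketch needs dimension $\Omega(n^{6/5})$, which settles the exponent.
Theirs is the only earlier proof we know.
It has two stages: a lower bound for incidence sketches, and a reduction that extracts an incidence sketch from an arbitrary one.

\subsection{Our Results}

We prove the theorem of~\cite{CCY26} in a single stage.

\begin{theorem} \label{thm:main}
	Suppose that a linear sketch of dimension $N$ returns a $(1 \pm \frac12)$-spectral sparsifier with probability at least $2/3$ on each $n$-vertex graph with $w_{\max}/w_{\min} \le n^4$.
	Then $N = \Omega(n^{6/5})$.
\end{theorem}

This implies \cite[Theorem~1.1]{CCY26}, which asks the sketch for error $0.01$ and success probability $0.99$ on the larger class of graphs with weight ratio $O(n^5)$.
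The difference in parameters is incidental; our contribution is the proof.
It relies on no outside result, and the only fact it needs from linear algebra is that the trace of an orthogonal projection equals its rank.

\section{Technical Overview} \label{sec:overview}

As in~\cite{CKL22,CCY26}, we hide one edge in a randomly labeled graph with noisy weights.
A sparsifier reveals whether the edge is present, while a sketch with few rows does not.

\paragraph{The hard distributions.}
Random blocks $\sB_0,\dots,\sB_{2\ell-1}$, each of size $\Theta(t)$, are placed on a line.
Here $t = \Theta(n^{1/5})$ and $\ell = \Theta(n/t)$.
Weights between blocks fall off with distance.
Each block is a heavy clique, and so is the union of the last $\ell$ blocks.
A vertex $x$ is attached heavily to $\sB_0$, and a vertex $y$ to the last $\ell$ blocks.
The remaining vertices form a heavy clique $\sC$, the \emph{anchor}.
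The hidden edge is $q = xy$.

\paragraph{From statistical distance to kernel vectors.}
Suppose $\mA\vf = \vzero$ and $f_q = 1$.
Then inserting $q$ has the same effect on the sketch as subtracting $f_e$ from the weight of every other pair $e$.
The noise conceals this change when $\sum_{e \ne q} f_e^2/w_e^2$ is small.
So we need a kernel vector that, apart from $q$, lives mostly on heavy edges and on edges between nearby blocks.

\paragraph{Local relations from disjoint cliques.}
Reserve a $t$-set $\sT_i$ in each block.
Take the clique on $\sT_i \cup \{x,y\}$ together with $\ell$ disjoint cliques of the same size inside $\sC$.
By symmetry, $q$ is a uniformly random edge of this graph, which has $\Theta(nt)$ edges.
If $N \ll nt$, a dimension count therefore usually gives a short kernel vector that equals $1$ on $q$ and is supported on this graph.
For $i=0$, all its other edges are heavy, except for the $t$ edges from $y$ to $\sT_0$.

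\paragraph{Moving the star at $y$.}
We move these $t$ edges by the method of~\cite{CCY26}.
The kernel vectors for $\sT_i$ and $\sT_j$ differ at $y$ in only $2t$ coordinates.
The set $\sB_i \setminus \sT_i$ has far more than $2t$ vertices, and each is exchangeable with $x$.
Hence the same dimension count usually reproduces this difference with those vertices in place of $x$.
Subtracting moves the star from $\sT_i$ to $\sT_j$, at the price of a vector of norm at most one on the edges between $\sB_i$ and $\sB_j$.

\paragraph{Routing on the line.}
A few of these moves are unavailable.
We always take the shortest available move to the right that lands on a block with many available moves of its own.
The step lengths have geometric tails, and we stop anywhere in the second half of the line.

\paragraph{Comparison with the proof in~\cite{CCY26}.}
Much of our framework is inherited.
Randomly labeled blocks with a hidden long edge come from~\cite{CKL22}, who point to similar instances of Filtser, Kapralov, and Nouri~\cite{FKN21}.
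From~\cite{CCY26} we take the fourth-power decay of the weights, the bounded noise and its Hellinger analysis, the anchor, the notion of a usable block, and the telescoping of stars.
In particular, our Lemma~\ref{lem:transition} is their Lemma~5.4, restated for kernel vectors and proved again here.

The main new step is Lemma~\ref{lem:local}.
In~\cite{CCY26}, the dimension count is applied to one clique at a time.
For the small clique on $\sT_i \cup \{x,y\}$, it needs a rank bound, which is where the incidence assumption enters.
For the large clique on $\sC \cup \{x,y\}$, it works for every sketch but produces stars with $\Theta(n)$ edges.
Their Section~6 compresses those stars using positive eigenspaces of differences of Gram matrices, bounds the resulting dimension by Sylvester's law of inertia and a trace inequality, assembles an incidence sketch, and lifts representations back from it.
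A disjoint union of small cliques has many edges and small stars at once, so none of this is needed.

The second change is in the routing.
Their path must end at one prescribed block, and it is chosen as a longest increasing path among blocks of high in-degree and out-degree.
Our instance has $\ell$ possible end blocks, so out-degrees and a greedy rule suffice.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} proves two standard facts.
Section~\ref{sec:hard} defines the instance and reduces the theorem to finding a cheap kernel vector, and Section~\ref{sec:lower} finds one.

\section{Preliminaries} \label{sec:prelim}

\paragraph{Basic notation.}
The vertex set is $[n] = \{1,\dots,n\}$, and $\binom{S}{2}$ is the set of two-element subsets of $S$.
We abbreviate $\{u,v\}$ to $uv$.
The unit vector of a coordinate $e$ is $\one_e$, and $\|\cdot\|$ is the Euclidean norm.

\subsection{Leverage Scores}

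In a finite family of vectors $(\vu_i)$, call an index $i$ \emph{redundant} if $\vu_i = \sum_{j \ne i} c_j \vu_j$ for some coefficients with $\sum_{j \ne i} c_j^2 \le 1$.
The next lemma is the usual averaging of leverage scores; see~\cite{CLMMPS15} and \cite[Lemma~3.1]{CCY26}.

\begin{lemma} \label{lem:redundant}
	If $\vu_1,\dots,\vu_m$ lie in a space of dimension $d$, then at most $2d$ indices are not redundant.
\end{lemma}

\begin{proof}
	Let $\mP$ be the orthogonal projection of $\R^m$ onto $\{\vz : \sum_j z_j \vu_j = \vzero\}$, a subspace of codimension at most $d$.
	The leverage scores $1 - P_{ii}$ are nonnegative and sum to at most $d$, so $P_{ii} \ge 1/2$ with at most $2d$ exceptions.
	When $P_{ii} \ge 1/2$, the vector $\vz = \mP\one_i / P_{ii}$ lies in the subspace and has $z_i = 1$ and $\|\vz\|^2 = 1/P_{ii} \le 2$.
	Take $c_j = -z_j$.
\end{proof}

\subsection{Total Variation Distance}

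For random vectors $X$ and $Y$, let $\TV(X,Y) = \sup_U |\Pr\{X \in U\} - \Pr\{Y \in U\}|$.
Applying the same randomized map to $X$ and $Y$ cannot increase this distance.

Let $\psi(z) = \sqrt{3/2} \, \max\{0, 1 - |z-2|\}$, so that $\psi^2$ is a probability density supported on $[1,3]$.
A \emph{noise vector} is a random vector whose coordinates are independent with density $\psi^2$.

\begin{lemma} \label{lem:shift}
	For a noise vector $\vZ$ and a fixed vector $\vh$, we have $\TV(\vZ, \vZ + \vh)^2 \le 6 \|\vh\|^2$.
\end{lemma}

\begin{proof}
	The function $(\psi(z) - \psi(z-h_i))^2$ is at most $\frac32 h_i^2$ and vanishes outside a set of measure at most $4$.
	Its integral is thus at most $6h_i^2$.
	Expanding the square shows that $\rho_i \coloneqq \int \psi(z)\psi(z-h_i) \, \mathrm{d}z \in [0,1]$ satisfies $1 - \rho_i \le 3h_i^2$.
	If $p$ and $p'$ are the densities of $\vZ$ and $\vZ + \vh$, then $\rho \coloneqq \int \sqrt{pp'} = \prod_i \rho_i \ge 1 - 3\|\vh\|^2$.
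	By Cauchy--Schwarz,
	\[
		\TV(\vZ, \vZ+\vh)^2 = \Bigl(\frac12 \int \bigl|\sqrt{p} - \sqrt{p'}\bigr| \bigl(\sqrt{p} + \sqrt{p'}\bigr)\Bigr)^2 \le (1-\rho)(1+\rho) \le 6\|\vh\|^2. \qedhere
	\]
\end{proof}

\section{Hard Distributions and a Reduction to Kernel Vectors} \label{sec:hard}

\subsection{The Hard Distributions}

Let $\gamma > 0$ be a small absolute constant, chosen at the end of the proof.
For sufficiently large $n$, set
\[
	t = \lfloor \gamma n^{1/5} \rfloor, \qquad s = 10^4 t, \qquad b = s + t, \qquad \ell = \Bigl\lfloor \frac{n}{4b} \Bigr\rfloor, \qquad W = \frac{\ell}{48 b^2}.
\]
The \emph{labeling} $\pi$ is a uniformly random ordered partition of $[n]$ into parts
\[
	\{x\}, \quad \{y\}, \quad \sT_0, \sS_0, \quad \dots, \quad \sT_{2\ell-1}, \sS_{2\ell-1}, \quad \sC,
\]
where $|\sT_i| = t$ and $|\sS_i| = s$.
Block $i$ is $\sB_i = \sT_i \cup \sS_i$, and the \emph{query edge} is $q = xy$.
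The anchor $\sC$ has $n - 2\ell b - 2 \ge \ell(t+2)$ vertices.

Define a potential $\vphi$ that equals $0$ on $\sC \cup \{x\}$, equals $\min\{i/\ell, 1\}$ on $\sB_i$, and equals $1$ at $y$.
A pair $uv$ is \emph{flat} if $\phi(u) = \phi(v)$.
The base weights are
\[
	w_{uv} =
	\begin{cases}
		n, & uv \text{ is flat}, \\
		W / (j-i)^4, & uv \text{ is not flat and joins } \sB_i \text{ to } \sB_j, \\
		0, & \text{otherwise}.
	\end{cases}
\]
Note that $w_q = 0$.
Draw a noise vector $\vZ \in \R^{\binom{n}{2}}$ independently of $\pi$.
The input is
\[
	\tvw = \diag(\vw)\vZ \quad \text{under } \No, \qquad\qquad \tvw = \diag(\vw)\vZ + \one_q \quad \text{under } \Yes.
\]

\begin{lemma} \label{lem:instance}
	Every input has $w_{\max}/w_{\min} \le n^4$.
	Moreover, $\vphi^{\top} \mL_{\tvw} \vphi$ is at most $1/4$ under $\No$ and at least $1$ under $\Yes$.
\end{lemma}

\begin{proof}
	Since $W \le n$ and $W/(2\ell)^4 = 1/(768 b^2 \ell^3) \ge b/(12n^3)$, all positive input weights lie in $[3/n^3, 3n]$.
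	Under $\Yes$, the edge $q$ alone contributes $1$ to the quadratic form.
	Under $\No$, only pairs joining two different blocks contribute, so
	\[
		\vphi^{\top} \mL_{\tvw} \vphi \le \sum_{0 \le i < j < 2\ell} b^2 \cdot \frac{3W}{(j-i)^4} \cdot \frac{(j-i)^2}{\ell^2} \le \frac{6 b^2 W}{\ell} \sum_{d \ge 1} \frac{1}{d^2} \le \frac14. \qedhere
	\]
\end{proof}

\subsection{Reduction to Kernel Vectors}

Given $\mA$ and $\pi$, a \emph{mask} is a vector $\vf \in \ker \mA$ with $f_q = 1$ that vanishes on every other pair of base weight zero.
Its cost is
\[
	\cost(\vf) = \sum_{e :\, w_e > 0} \frac{f_e^2}{w_e^2}.
\]
For an event $\event$, we write $\E[X; \event]$ for the expectation of the variable that equals $X$ on $\event$ and $0$ elsewhere.

\begin{lemma} \label{lem:reduction}
	Suppose that for every matrix $\mA$ with $N$ rows there is a set $\event$ of labelings, with a mask $\vf$ for each of them, such that $\Pr\{\event\} \ge 0.98$ and $\E[\cost(\vf); \event] \le 0.01$.
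	Then no sketch of dimension $N$ has the guarantee in Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
	Given such a sketch, consider the test that knows $\pi$, runs the recovery algorithm, and accepts if $\vphi^{\top} \widehat{\mL} \vphi \ge 1/2$.
	By Lemma~\ref{lem:instance}, it accepts with probability at least $2/3$ under $\Yes$ and at most $1/3$ under $\No$.

	Now fix $\mA$ and $\pi \in \event$.
	Put $h_e = -f_e/w_e$ if $w_e > 0$, and $h_e = 0$ otherwise.
	Then $\diag(\vw)\vh = \one_q - \vf$, and so $\mA\diag(\vw)\vh = \mA\one_q$.
	The measurements are therefore $\mA\diag(\vw)\vZ$ under $\No$ and $\mA\diag(\vw)(\vZ + \vh)$ under $\Yes$.
	By Lemma~\ref{lem:shift}, the two conditional acceptance probabilities differ by at most $\sqrt{6\cost(\vf)}$.
	Averaging over $\pi$ with Jensen's inequality, and then over $\mA$, bounds the overall difference by $0.02 + \sqrt{0.06} < 1/3$.
	This is a contradiction.
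\end{proof}

\section{Lower Bound for Arbitrary Linear Sketches} \label{sec:lower}

Throughout this section, $\mA$ is any fixed matrix with $N \le 10^{-5} \ell t^2$ rows, and $\Gamma$ is the absolute constant $\sum_{d \ge 1} d^8 \, 2^{1-d}$.
The theorem will follow from this lemma.

\begin{lemma} \label{lem:mask}
	There is a set $\event$ of labelings, with a mask $\vf$ for each of them, such that $\Pr\{\event\} \ge 0.98$ and
	\[
		\E[\cost(\vf); \event] \le \frac{1}{b} + \frac{\Gamma \ell}{W^2}.
	\]
\end{lemma}

\subsection{Local Relations from Disjoint Cliques}

Say that a vertex $v \notin \sT_i \cup \sC \cup \{y\}$ is \emph{good for $\sT_i$} if some $\vg \in \ker \mA$ satisfies
\begin{equation} \label{eqn:local}
	g_{vy} = 1, \qquad \|\vg - \one_{vy}\| \le 1, \qquad \supp(\vg) \subseteq \binom{\sT_i \cup \{v,y\}}{2} \cup \binom{\sC}{2}.
\end{equation}
In that case, the \emph{local relation} $\vg_{v,i}$ is the unique such vector of least norm.
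Both goodness and $\vg_{v,i}$ are determined by the vertices $v,y$ and the sets $\sT_i,\sC$.

\begin{lemma} \label{lem:local}
	For each $i$, the probability that $x$ is not good for $\sT_i$ is at most $4N/(\ell t^2)$.
\end{lemma}

\begin{proof}
	Let $\sQ_0 = \sT_i \cup \{x,y\}$, and choose disjoint $(t+2)$-sets $\sQ_1,\dots,\sQ_\ell \subseteq \sC$ uniformly at random.
	Let $H = \bigcup_{k=0}^{\ell} \binom{\sQ_k}{2}$, so that $|H| \ge \ell t^2/2$.
	The joint distribution of $(H,q)$ is invariant under permutations of $[n]$.
	Since $H$ is a disjoint union of equal cliques, the permutations that preserve $H$ act transitively on its edges.
	Hence, conditional on $H$ alone, $q$ is uniform in $H$.

	Apply Lemma~\ref{lem:redundant} to the columns of $\mA$ indexed by $H$, which lie in $\R^N$.
	Except with probability $2N/|H|$, the index $q$ is redundant, with coefficients $(c_e)_{e \in H \setminus \{q\}}$.
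	Then $\vg = \one_q - \sum_{e \in H \setminus \{q\}} c_e \one_e$ lies in $\ker\mA$ and satisfies~\eqref{eqn:local} with $v = x$.
\end{proof}

\subsection{Moving the Star}

Let $\str(\vf)$ denote the restriction of a vector $\vf$ to the pairs that contain $y$.
Fix distinct blocks $i$ and $j$.
For $v \in \sS_i \cup \{x\}$, put
\[
	\vdelta_v =
	\begin{cases}
		\vg_{v,i} - \vg_{v,j}, & v \text{ is good for both } \sT_i \text{ and } \sT_j, \\
		\vzero, & \text{otherwise}.
	\end{cases}
\]
We say there is a \emph{transition} $i \to j$ if $x$ is good for both $\sT_i$ and $\sT_j$, and the index $x$ is redundant in the family $\bigl(\str(\vdelta_v)\bigr)_{v \in \sS_i \cup \{x\}}$.

\begin{lemma} \label{lem:transition}
	The transition $i \to j$ fails with probability at most $10^{-3}$.
	When it holds, there is a vector $\vr_{i,j} \in \ker\mA$ such that
	\begin{enumerate}
		\item $\str(\vr_{i,j}) = \str(\vg_{x,i}) - \str(\vg_{x,j})$;
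		\item each pair in $\supp(\vr_{i,j})$ contains $y$, is flat, or joins $\sB_i$ to $\sB_j$;
		\item $\|\vr_{i,j}\| \le 2\sqrt{s}$, and the restriction of $\vr_{i,j}$ to the pairs joining $\sB_i$ to $\sB_j$ has norm at most $1$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Condition on $y$, $\sC$, $\sT_i$, $\sT_j$, and the set $\sS_i \cup \{x\}$.
	This determines all the vectors $\vdelta_v$ and leaves $x$ uniform among their $s+1$ indices.
	The coordinate $vy$ cancels in $\vdelta_v$, so every $\str(\vdelta_v)$ is supported on the same $2t$ pairs, those from $y$ to $\sT_i \cup \sT_j$.
	By Lemma~\ref{lem:redundant}, $x$ is redundant except with probability $4t/(s+1)$.
	Removing the conditioning and using Lemma~\ref{lem:local} twice bounds the failure probability by $4t/(s+1) + 8N/(\ell t^2) \le 10^{-3}$.

	Suppose $i \to j$.
	Write $\str(\vdelta_x) = \sum_{v \in \sS_i} c_v \str(\vdelta_v)$ with $\sum_v c_v^2 \le 1$, and let
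	\[
		\vr_{i,j} = \sum_{v \in \sS_i} c_v \vdelta_v.
	\]
	This vector lies in $\ker\mA$ and satisfies (1).
	Property (2) follows from~\eqref{eqn:local}, since pairs inside $\sB_i$, $\sB_j$, or $\sC$ are flat.
	Also by~\eqref{eqn:local}, $\|\vdelta_v\| \le 2$, so $\|\vr_{i,j}\| \le 2\sum_v |c_v| \le 2\sqrt{s}$.
	Finally, the part of $\vdelta_v$ between $\sB_i$ and $\sB_j$ comes only from $\vg_{v,j}$.
	It has norm at most $1$ and is supported on the pairs from $v$ to $\sT_j$.
	These supports are disjoint for different $v$, so the restriction in (3) has squared norm at most $\sum_v c_v^2 \le 1$.
\end{proof}

\subsection{Greedy Routing on the Line}

\begin{lemma} \label{lem:routing}
	There is a set $\event$ of labelings with $\Pr\{\event\} \ge 0.98$, each having a path of transitions $i_0 \to i_1 \to \dots \to i_m$ with $0 = i_0 < \dots < i_{m-1} < \ell \le i_m$, such that
	\[
		\E\Bigl[\sum_{k=1}^{m} (i_k - i_{k-1})^8 ; \ \event\Bigr] \le \Gamma \ell.
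	\]
\end{lemma}

\begin{proof}
	Call block $i$ \emph{usable} if $i \to j$ fails for fewer than $\ell/2$ blocks $j \ne i$.
	There are $2\ell$ blocks, so by Lemma~\ref{lem:transition} and Markov's inequality a given block is unusable with probability at most $0.004$.
	By Markov's inequality again, the probability that at least $\ell/2$ blocks are unusable is at most $0.016$.
	Let $\event$ be the event that block $0$ is usable and fewer than $\ell/2$ blocks are unusable.
	Then $\Pr\{\event\} \ge 0.98$.

	Call $j$ a \emph{successor} of $i$ if $i \to j$ and $j$ is usable.
	If a block $i < \ell$ has at least $\ell$ successors, then some successor is larger than $i$, and we let $i + D_i$ be the first of these.
	If it has fewer, we set $D_i = 0$.
	On $\event$, a usable block has fewer than $\ell$ non-successors among the other $2\ell-1$ blocks, and hence at least $\ell$ successors.
	So we can start at $0$ and step from $i$ to $i + D_i$, always staying on usable blocks, until the index is at least $\ell$.
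	The eighth powers of the step lengths sum to at most $\sum_{i < \ell} D_i^8$.

	It remains to show that $\E[D_i^8] \le \Gamma$ for each fixed $i < \ell$.
	Condition on $x$, $y$, $\sC$, $(\sT_i,\sS_i)$, and the unordered collection of the other $2\ell-1$ split blocks $(\sT_j,\sS_j)$.
	Transitions and usability do not depend on the order of the blocks.
	The conditioning therefore determines which of these blocks are successors of $i$, while their order remains uniform.
	Either $D_i = 0$ for every order, or more than half of them are successors.
	In the second case, $D_i = d$ requires positions $i+1,\dots,i+d-1$ all to hold non-successors, which has probability at most $2^{1-d}$.
	Summing $d^8 \, 2^{1-d}$ over $d \ge 1$ gives the bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mask}]
	Take $\event$ and the path from Lemma~\ref{lem:routing}, and set
	\[
		\vf = \vg_{x,0} - \sum_{k=1}^{m} \vr_{i_{k-1}, i_k} \ \in \ \ker\mA.
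	\]
	By Lemma~\ref{lem:transition}(1), the stars telescope to $\str(\vf) = \str(\vg_{x,i_m})$.
	Thus $f_q = 1$, and every other pair of $\supp(\vf)$ that contains $y$ joins $y$ to $\sT_{i_m}$.
	Such a pair is flat because $i_m \ge \ell$.

	Now consider pairs that avoid $y$.
	Those in $\supp(\vg_{x,0})$ lie inside $\sT_0 \cup \{x\}$ or inside $\sC$, so they are flat.
	By Lemma~\ref{lem:transition}(2), any non-flat pair $e \ne q$ in $\supp(\vf)$ therefore joins the two blocks of some step, and only that step contributes to $f_e$.
	In particular, $\vf$ is a mask.

	By Lemma~\ref{lem:transition}(3), the non-flat pairs of a step of length $d$ cost at most $d^8/W^2$.
	Since $m \le \ell$, we also have $\|\vf\| \le \sqrt{2} + 2\ell\sqrt{s} \le 4\ell\sqrt{b}$, so the flat pairs cost at most $16\ell^2 b/n^2 \le 1/b$.
	Altogether,
	\[
		\cost(\vf) \le \frac{1}{b} + \frac{1}{W^2} \sum_{k=1}^{m} (i_k - i_{k-1})^8,
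	\]
	and Lemma~\ref{lem:routing} bounds the expectation.
\end{proof}

\subsection{Proving the Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	For large $n$ we have $b \ge 10^4$ and $\ell \ge n/(8b)$.
	The bound in Lemma~\ref{lem:mask} is then
	\[
		\frac{1}{b} + \frac{48^2 \, \Gamma \, b^4}{\ell} \le 10^{-4} + O\Bigl(\frac{b^5}{n}\Bigr) \le 10^{-4} + O(\gamma^5),
	\]
	with absolute implied constants.
	Fix $\gamma$ small enough that this is at most $0.01$.
	Lemma~\ref{lem:reduction} now rules out every sketch of dimension at most $10^{-5} \ell t^2$.
	Since $\ell t^2 = \Theta(nt) = \Theta(n^{6/5})$, the theorem follows.
\end{proof}

\section{AI Methodology}

This paper was written by an AI model, Claude, working from the text of~\cite{CCY26}.
The proofs have not been refereed or formally verified.

\begin{thebibliography}{CLMMPS15}

\bibitem[AGM12]{AGM12}
Kook Jin Ahn, Sudipto Guha, and Andrew McGregor.
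Graph sketches: sparsification, spanners, and subgraphs.
In \emph{PODS}, 2012.

\bibitem[BK96]{BK96}
Andr\'as A. Bencz\'ur and David R. Karger.
Approximating $s$-$t$ minimum cuts in $\tO(n^2)$ time.
In \emph{STOC}, 1996.

\bibitem[CCY26]{CCY26}
Yanyu Chen, Yu Chen, and Mingji Yang.
A tight superlinear lower bound on the sketching dimension of weighted spectral sparsification.
arXiv:2611.32524, 2026.

\bibitem[CKL22]{CKL22}
Yu Chen, Sanjeev Khanna, and Huan Li.
On weighted graph sparsification by linear sketching.
In \emph{FOCS}, 2022. arXiv:2209.07729.

\bibitem[CLMMPS15]{CLMMPS15}
Michael B. Cohen, Yin Tat Lee, Cameron Musco, Christopher Musco, Richard Peng, and Aaron Sidford.
Uniform sampling for matrix approximation.
In \emph{ITCS}, 2015. arXiv:1408.5099.

\bibitem[FKN21]{FKN21}
Arnold Filtser, Michael Kapralov, and Navid Nouri.
Graph spanners by sketching in dynamic streams and the simultaneous communication model.
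In \emph{SODA}, 2021.

\bibitem[KLMMS17]{KLMMS17}
Michael Kapralov, Yin Tat Lee, Cameron Musco, Christopher Musco, and Aaron Sidford.
Single pass spectral sparsification in dynamic streams.
\emph{SIAM Journal on Computing}, 46(1), 2017.

\bibitem[LMW26]{LMW26}
Honghao Lin, Vahab Mirrokni, and David P. Woodruff.
Near-optimal space and time cut sparsification in turnstile streams.
arXiv:2611.03604, 2026.

\bibitem[ST11]{ST11}
Daniel A. Spielman and Shang-Hua Teng.
Spectral sparsification of graphs.
\emph{SIAM Journal on Computing}, 40(4), 2011.

\end{thebibliography}

\end{document}
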